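\documentclass[11pt,a4paper]{article}

\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{Forcing clique immersions when the chromatic number exceeds half the order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Building on Dahlke's theorem for graphs with no stable set of size three, we show that every graph with chromatic number $t$ and fewer than $2t$ vertices contains $K_t$ as an immersion. This proves the immersion analogue of Hadwiger's conjecture, for every $t$, in a range that contains the known counterexamples for minors and Catlin's counterexample for subdivisions. It extends a theorem of Fox, Pach, and Suk, who reached $(1.64-o(1))t$ vertices. We also prove the conjecture for graphs of any order that have more universal vertices than color classes of size at least three. The general conjecture remains open.
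\end{abstract}

\section{Introduction}\label{section:introduction}

\subsection{Hadwiger's conjecture}

All graphs are finite and simple. A graph can have chromatic number $t$ without containing $K_t$, and it has long been asked in which weaker sense $K_t$ must be present. Haj\'os proposed that it appears as a subdivision, and Hadwiger \cite{Had} that it appears as a minor. Catlin \cite{Cat} refuted the first proposal. One of his examples has $15$ vertices and chromatic number $8$. A recent preprint of OpenAI \cite{OAI} refutes the second, using graphs with no stable set of size three.

These failures occur in graphs that are very small relative to their chromatic number. Indeed, if a $t$-chromatic graph has no stable set of size three, then a minimal $t$-chromatic induced subgraph has at most $2t-1$ vertices, since deleting one vertex leaves a union of $t-1$ stable sets. We prove that no such failure occurs for immersions.

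\subsection{Graph immersion}

A graph $G$ contains an \emph{immersion} of $K_t$ if there are $t$ distinct vertices of $G$, called \emph{branch vertices}, and a path between each two of them, such that no edge lies on two of the paths. The immersion is \emph{strong} if no path has a branch vertex in its interior. The following conjecture was stated by Abu-Khzam and Langston \cite{AL}. Lescure and Meyniel \cite{LM} had earlier proposed it for strong immersions.

\begin{conjecture}[\cite{AL,LM}]\label{conj:main}
Every graph with chromatic number $t$ contains an immersion of $K_t$.
\end{conjecture}

The conjecture is known for $t\le 7$ \cite{DKMO,LM}. For general $t$, DeVos et al.\ \cite{DDFMMS} showed that a linear lower bound on the minimum degree forces a $K_t$ immersion. The constant was reduced by Dvo\v{r}\'ak and Yepremyan \cite{DY} and then by Gauthier, Le, and Wollan \cite{GLW}, who also proved that chromatic number at least $3.54t+4$ suffices.

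Two lines of work have established the exact bound for dense graphs. The first concerns graphs with no stable set of size three. Vergara \cite{Ver} found an immersion of $K_{\lceil n/3\rceil}$ in every such graph on $n$ vertices, and this was raised to $K_{2\lfloor n/5\rfloor}$ in \cite{GLW}. Dahlke recently settled the conjecture for this class, and Deng and Wu \cite{DW} extended his result to strong immersions.

\begin{theorem}[Dahlke, \cite{Dah}]\label{theorem:dahlke}
Every graph with chromatic number $t$ and no stable set of size three contains an immersion of $K_t$.
\end{theorem}

The second line bounds the number of vertices and allows stable sets of any size. Bar\'at and T\'oth \cite{BT} found a subdivision of $K_t$ in every $t$-chromatic graph with at most $t+4$ vertices. Fox, Pach, and Suk went considerably further for immersions.

\begin{theorem}[Fox--Pach--Suk, \cite{FPS}]\label{theorem:fps}
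Every graph with chromatic number $t$ and at most $1.4(t-1)$ vertices contains an immersion of $K_t$. For every $\varepsilon>0$ and all sufficiently large $t$, the same holds for graphs with at most $(1.64-\varepsilon)t$ vertices.
\end{theorem}

Our main result covers both lines of work.

\begin{theorem}\label{theorem:main}
For every $t\ge 1$, every graph with chromatic number $t$ and fewer than $2t$ vertices contains an immersion of $K_t$.
\end{theorem}

By the observation in the previous subsection, Theorem \ref{theorem:main} contains Theorem \ref{theorem:dahlke}. We use Theorem \ref{theorem:dahlke} in the proof, however, and do not give a new proof of it.

Like Fox, Pach, and Suk, we rely on Gallai's theorem that a critical graph with few vertices is a join. That theorem does not by itself reduce Theorem \ref{theorem:main} to Theorem \ref{theorem:dahlke}. The difficulty is that one factor of the join may be an arbitrary critical graph, provided that the other factors contribute enough colors. Instead of treating the factors separately, we delete a stable set of size at least three, apply Gallai's theorem to a critical subgraph of what is left, and use induction. The new ingredient is a lemma that adds one branch vertex to the resulting immersion. It routes the new paths through spare edges between the factors, and it requires no control over the immersions supplied by induction.

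The same lemma applies to graphs of unbounded order. A vertex is \emph{universal} if it is adjacent to every other vertex, and we call a color class \emph{large} if it has at least three vertices.

\begin{theorem}\label{theorem:universal}
Let $G$ be a graph with chromatic number $t$. If $G$ has a proper $t$-coloring with fewer large classes than $G$ has universal vertices, then $G$ contains an immersion of $K_t$.
\end{theorem}

In particular, Conjecture \ref{conj:main} holds for every $t$-chromatic graph with more than $t/2$ universal vertices.

These results fall short of Conjecture \ref{conj:main}, and they do not improve the constant in the linear bound for general graphs. The immersions we construct need not be strong.

\subsection{Notation}

We write $\chi(G)$ for the chromatic number of $G$. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, and $G-X=G[V(G)\setminus X]$. A graph is \emph{$t$-critical} if it has chromatic number $t$ and deleting any vertex lowers the chromatic number. It is \emph{critical} if it is $t$-critical for some $t$. Every graph with chromatic number $t$ has a $t$-critical induced subgraph.

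A \emph{join partition} of a graph $H$ is a partition of $V(H)$ into nonempty sets $V_1,\dots,V_p$ such that any two vertices in different parts are adjacent. For such a partition we have $\chi(H)=\sum_i\chi(H[V_i])$. It follows that if $H$ is critical, then so is each $H[V_i]$.

Section \ref{section:join} contains the lemma on adding a branch vertex. We deduce Theorem \ref{theorem:main} from it in Section \ref{section:order}, and Theorem \ref{theorem:universal} in Section \ref{section:universal}.

\section{Adding a branch vertex to a join}\label{section:join}

Clique immersions in the parts of a join combine into a single clique immersion. Of the edges between the parts, the combined immersion uses only those with a branch vertex at both ends. We show that the remaining edges are enough to attach one more branch vertex.

\begin{lemma}\label{lemma:extend}
Let $G$ be a graph, let $B\subseteq V(G)$, and let $V_1,\dots,V_p$ be a join partition of $G-B$ with $p\ge 2$. Suppose that each $G[V_i]$ contains an immersion of $K_{t_i}$, where $t_i\ge 1$, and let $t=1+\sum_i t_i$. If
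\begin{enumerate}[label=(\roman*)]
\item\label{en:dominate} every vertex outside $B$ has a neighbor in $B$,
\item\label{en:degree} every vertex of $B$ has degree at least $t$ in $G$, and
\item\label{en:size} either $|B|\le p+1$ or $B$ is a stable set,
\end{enumerate}
then $G$ contains an immersion of $K_t$.
\end{lemma}

\begin{proof}
Fix an immersion of $K_{t_i}$ in each $G[V_i]$. Let $W$ be the set of all their branch vertices, and let $Z=V(G)\setminus(B\cup W)$. Link branch vertices in different parts by the edges between them. This gives an immersion of $K_{t-1}$ whose set of branch vertices is $W$.

Let $F$ be the spanning subgraph of $G$ consisting of
\begin{itemize}
\item all edges with at least one end in $B$, and
\item all edges that join two different parts $V_i,V_j$ and have at least one end in $Z$.
\end{itemize}
The immersion of $K_{t-1}$ uses no edge of $F$. It therefore suffices to find a vertex $u\in B$ and $t-1$ edge-disjoint paths in $F$, one from $u$ to each vertex of $W$. Suppose that there is no such vertex.

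For $X\subseteq V(G)$, let $d(X)$ be the number of edges of $F$ with exactly one end in $X$, and let $r(X)=|W\setminus X|$. Call $X$ \emph{tight} if
\begin{equation}\label{eq:tight}
d(X)<r(X).
\end{equation}

\begin{claim}\label{claim:two}
There are two disjoint tight sets, each of which meets $B$.
\end{claim}

\begin{proof}
Add to $F$ a new vertex $\omega$, joined by one edge to each vertex of $W$. In the enlarged graph, the number of edges leaving a set $X\subseteq V(G)$ is
\[
g(X)=d(X)+|W\cap X|.
\]
Thus $X$ is tight if and only if $g(X)<t-1$. By assumption, no vertex of $B$ has $t-1$ edge-disjoint paths to $\omega$. By Menger's theorem, every vertex of $B$ lies in a tight set.

Choose a family of tight sets covering $B$ whose total size is as small as possible, and discard empty sets. Every member of the family then meets $B$. Since $g$ is a cut function, it satisfies the standard inequality
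\[
g(X\setminus Y)+g(Y\setminus X)\le g(X)+g(Y).
\]
Suppose that two members $X,Y$ intersect. By symmetry we may assume that $g(X\setminus Y)\le g(X)$. Replacing $X$ by $X\setminus Y$ gives a family of tight sets with the same union and smaller total size, a contradiction. Hence the members are pairwise disjoint.

Finally, no tight set contains all of $B$. Indeed, if $B\subseteq X$, then by \ref{en:dominate} each vertex of $W\setminus X$ has an edge of $F$ into $X$, so $d(X)\ge r(X)$. As $B$ is nonempty by \ref{en:dominate}, the family has at least two members.
\end{proof}

For a set $X$ that meets $B$, define
\[
s(X)=\begin{cases}1&\text{if $B$ is stable,}\\ |X\cap B|&\text{otherwise.}\end{cases}
\]
In either case $X\cap B$ has at least $s(X)$ vertices, and each of them has at most $s(X)-1$ neighbors in $X\cap B$. The next claim says that a tight set must contain a vertex of $Z$ with few neighbors outside the set.

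\begin{claim}\label{claim:count}
Let $X$ be a tight set that meets $B$, and suppose that $s(X)\le r(X)+1$. Then some vertex of $X\cap Z$ is adjacent in $F$ to fewer than $\max(1,s(X)-1)$ vertices outside $X$.
\end{claim}

\begin{proof}
Write $s=s(X)$, $r=r(X)$, $c=|X\cap Z|$, and $\mu=\max(1,s-1)$. Suppose that every vertex of $X\cap Z$ is incident with at least $\mu$ edges of $F$ leaving $X$.

A vertex of $X\cap B$ has at most $(s-1)+c+(t-1-r)$ neighbors in $X$, and all its edges belong to $F$. By \ref{en:degree}, at least $r+2-s-c$ of these edges leave $X$. We count the edges leaving $X$ according to their ends in $X$. Since $s\ge\mu$, we obtain
\[
d(X)\ \ge\ \mu c+s\cdot\max(0,\,r+2-s-c)\ \ge\ \mu(r+2-s).
\]
If $s=1$, the right-hand side is $r+1$. If $2\le s\le r+1$, it is the product of the positive integers $s-1$ and $r+2-s$, whose sum is $r+1$, and so it is at least $r$. In both cases $d(X)\ge r$, contrary to \eqref{eq:tight}.
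\end{proof}

Choose a vertex $a_i\in W\cap V_i$ for each $i$. For $X\subseteq V(G)$, let $\pi(X)$ be the number of indices $i$ with $a_i\notin X$.

\begin{claim}\label{claim:parts}
Every tight set $X$ that meets $B$ satisfies $\pi(X)\le\max(1,s(X)-1)$.
\end{claim}

\begin{proof}
Otherwise $\pi(X)\ge\max(2,s(X))$, and in particular $s(X)\le\pi(X)\le r(X)$. A vertex of $X\cap Z$ is adjacent in $F$ to every $a_i$ outside its own part. It therefore has at least $\pi(X)-1\ge\max(1,s(X)-1)$ neighbors in $F$ outside $X$. This contradicts Claim \ref{claim:count}.
\end{proof}

Now let $X$ and $Y$ be the sets given by Claim \ref{claim:two}. No $a_i$ lies in both of them. Together with \ref{en:size}, this gives
\begin{equation}\label{eq:sum}
\pi(X)+\pi(Y)\ \ge\ p\ \ge\ s(X)+s(Y)-1.
\end{equation}
If $s(X)$ and $s(Y)$ were both at least $2$, then Claim \ref{claim:parts} would give $\pi(X)+\pi(Y)\le s(X)+s(Y)-2$, contrary to \eqref{eq:sum}. We may therefore assume that $s(X)=1$. Then $\pi(X)\le1$ by Claim \ref{claim:parts}, and $s(Y)\le p$ by \eqref{eq:sum}.

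Every part $V_i$ meets $X$. Indeed, if $V_i\cap X=\emptyset$, then every vertex of $X\cap Z$ is adjacent in $F$ to the vertex $a_i\notin X$, which contradicts Claim \ref{claim:count}.

Consequently, every vertex of $Y\cap Z$ is adjacent in $F$ to a vertex of $X$ in each of the $p-1$ parts other than its own. These neighbors lie outside $Y$, and
\[
p-1\ge\max(1,s(Y)-1).
\]
Moreover,
\[
r(Y)\ \ge\ |W\cap X|\ \ge\ p-\pi(X)\ \ge\ p-1\ \ge\ s(Y)-1.
\]
Thus $Y$ satisfies the hypothesis of Claim \ref{claim:count} but not its conclusion. This contradiction proves the lemma.
\end{proof}

\section{Forcing a clique immersion in graphs with few vertices}\label{section:order}

In this section we prove Theorem \ref{theorem:main}. We need two known facts about critical graphs. The first is Gallai's theorem (see also \cite{Ste}).

\begin{proposition}[Gallai, \cite{Gal}]\label{prop:gallai}
A $t$-critical graph whose complement is connected has at least $2t-1$ vertices.
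\end{proposition}

The second will supply condition \ref{en:degree} of Lemma \ref{lemma:extend}. It is the Kempe chain argument from \cite{AL}, which also appears in the treatment of singletons in \cite{GLW}. We include the proof for completeness.

\begin{proposition}\label{prop:kempe}
If a $t$-critical graph $G$ has a vertex of degree at most $t-1$, then $G$ contains an immersion of $K_t$.
\end{proposition}

\begin{proof}
Let $v$ be such a vertex, and color $G-v$ properly with $t-1$ colors. The coloring does not extend to $v$, so $v$ has exactly one neighbor $x_i$ of each color $i$. For $i\ne j$, the vertices $x_i$ and $x_j$ lie in the same component of the subgraph induced by colors $i$ and $j$. Otherwise we could exchange the two colors on the component containing $x_i$ and then give $v$ color $i$. Choose an $x_i$--$x_j$ path in this subgraph for each pair $\{i,j\}$. Paths for different pairs of colors share no edge. Together with the edges $vx_i$, they form an immersion of $K_t$.
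\end{proof}

Define the \emph{surplus} of a graph $H$ by
\[
\sigma(H)=2\chi(H)-|V(H)|.
\]
Theorem \ref{theorem:main} asserts that Conjecture \ref{conj:main} holds for graphs of positive surplus. Surplus is additive over the parts of a join partition. The next lemma shows that a critical graph of large surplus splits into many parts of positive surplus.

\begin{lemma}\label{lemma:split}
Let $p\ge1$, and let $H$ be a critical graph with $\sigma(H)\ge p$. Then $H$ has a join partition $V_1,\dots,V_p$ such that $\sigma(H[V_i])\ge1$ for every $i$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be the vertex sets of the components of the complement of $H$. They form a join partition of $H$, so each $H[C_j]$ is critical. By Proposition \ref{prop:gallai}, $\sigma(H[C_j])\le1$ for every $j$. These surpluses sum to $\sigma(H)\ge p$, so at least $p$ of them are equal to $1$.

Take $p-1$ of the corresponding sets as $V_1,\dots,V_{p-1}$, and let $V_p$ be the union of all the other sets $C_j$. Then $V_p$ is nonempty, and $\sigma(H[V_p])=\sigma(H)-(p-1)\ge1$.
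\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $G$ be a counterexample with as few vertices as possible, over all values of $t$. Thus $\chi(G)=t$, $\sigma(G)\ge1$, and $G$ contains no immersion of $K_t$.

If deleting some vertex preserved the chromatic number, the resulting graph would be a smaller counterexample. Hence $G$ is $t$-critical. By Proposition \ref{prop:kempe}, every vertex of $G$ has degree at least $t$.

By Theorem \ref{theorem:dahlke}, $G$ has a stable set of size three. Extend it to a maximal stable set $J$. Since $J$ is stable and $G$ is critical, $\chi(G-J)=t-1$. Let $H$ be a $(t-1)$-critical induced subgraph of $G-J$, and put
\[
B=V(G)\setminus V(H),\qquad p=|B|-1.
\]
As $J\subseteq B$, we have $p\ge2$. By the maximality of $J$, every vertex outside $B$ has a neighbor in $B$. Furthermore,
\[
\sigma(H)=2(t-1)-\big(|V(G)|-|B|\big)=\sigma(G)+|B|-2\ \ge\ p.
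\]

By Lemma \ref{lemma:split}, the graph $H=G-B$ has a join partition $V_1,\dots,V_p$ in which every part induces a graph of positive surplus. Let $t_i=\chi(G[V_i])$, so that $\sum_i t_i=t-1$. Each $G[V_i]$ has fewer vertices than $G$, and therefore contains an immersion of $K_{t_i}$.

All the hypotheses of Lemma \ref{lemma:extend} now hold, with $|B|=p+1$ in \ref{en:size}. Hence $G$ contains an immersion of $K_t$, a contradiction.
\end{proof}

The argument stops at $2t-1$ vertices for a specific reason. If $G$ has $2t$ vertices and $|B|=3$, then $H$ has surplus $1$. Its complement may then be connected, in which case there are no edges between parts through which to route the new paths.

\section{Immersion in graphs with many universal vertices}\label{section:universal}

When $B$ is stable, Lemma \ref{lemma:extend} needs only two parts, however large $B$ is. Thus one universal vertex can pay for one color class of any size.

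\begin{proof}[Proof of Theorem \ref{theorem:universal}]
Let $G$ be a counterexample with as few vertices as possible, over all values of $t$. Let $\ell$ be the number of universal vertices of $G$, and fix a proper $t$-coloring with $m<\ell$ large classes. Each universal vertex forms a color class by itself.

Suppose that $\chi(G-v)=t$ for some vertex $v$. Then $v$ is not universal, so $G-v$ has at least $\ell$ universal vertices. The restriction of the coloring to $G-v$ has at most $m$ large classes, so $G-v$ is a smaller counterexample. Hence $G$ is $t$-critical. By Proposition \ref{prop:kempe}, every vertex of $G$ has degree at least $t$.

If $m=0$, then every class has at most two vertices. Since $\ell\ge1$, some class has only one. Thus $|V(G)|\le2t-1$, and Theorem \ref{theorem:main} gives a contradiction. So $m\ge1$ and $\ell\ge2$.

Let $J$ be a large class. As long as some vertex outside $J$ has no neighbor in $J$, move it into $J$. No class becomes empty, because $\chi(G)=t$, and no new large class is created. We may therefore assume that every vertex outside $J$ has a neighbor in $J$.

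Let $a$ be a universal vertex, and let $H=G-(J\cup\{a\})$. We have deleted two classes of an optimal coloring, so $\chi(H)=t-2$. The remaining classes form a $(t-2)$-coloring of $H$ with at most $m-1$ large classes, while $H$ has at least $\ell-1\ge1$ universal vertices. By the minimality of $G$, the graph $H$ contains an immersion of $K_{t-2}$.

Now apply Lemma \ref{lemma:extend} with the stable set $B=J$ and the parts $V_1=\{a\}$ and $V_2=V(H)$, where $t_1=1$ and $t_2=t-2$. We conclude that $G$ contains an immersion of $K_t$, a contradiction.
\end{proof}

\end{document}
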